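\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fdp}{\mathrm{FDP}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\begin{document}
\title{The Price of Choosing an FDR Procedure After Seeing the Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{lz23} combine particular false discovery rate (FDR) procedures through data-dependent e-value weights and ask for the optimal way of combining. We study this question for $L$ arbitrary procedures, each valid at level $\alpha$ under independence. The analyst picks one after seeing all results and wants to keep its $k$ or more discoveries. Averaging e-values costs a factor $L$ in the FDR. We show that this factor is unavoidable in general, and that monotonicity changes the answer. (i) For monotone procedures that ignore the values of p-values above a cutoff $\tau$, we replace those p-values with uniform noise and rerun the chosen procedure. This keeps every discovery and has FDR at most $\alpha/\{(1-\alpha)(1-\tau)\}+o(1)$ whenever $\log L=o(k)$. (ii) This level is exactly optimal over that range of $L$. (iii) For all monotone procedures and long lists, the optimal level is of order $\alpha\log L$. The upper bounds hold in finite samples, use the procedures only as black boxes, and allow any dependence between them. The method in (i) also turns FDR control into exponential tail bounds for the false discovery proportion, and it tolerates null dependence of relative entropy $o(k)$.
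\end{abstract}

\section{Introduction}
A large-scale study can be analyzed in many valid ways. One may use the Benjamini--Hochberg (BH) procedure \citep{bh95}, its adaptive version \citep{sts04}, or the Barber--Cand\`es (BC) and knockoff filters \citep{bc15}, each with many test statistics, weights and tuning parameters. Every one of these analyses controls the false discovery rate (FDR). Reporting the most favorable of them need not.

E-values give a general remedy. Every FDR procedure can be written as the e-BH procedure \citep{wr22} applied to suitable compound e-values, and these can be averaged \citep{bgh23,iwr24,rb24}. For arbitrary e-values, weighted averages are the only admissible merging functions \citep{w25}, and their closures form a complete class of FDR procedures \citep{x25,sw26}. However, an average over $L$ procedures can dilute the best one by a factor $L$. \citet{lz23} reduce this loss with leave-one-out weights designed for BH and BC. They prove validity, support the gain in power by simulation, and leave open both the optimal combination and the effect of dependence. Post hoc bounds \citep{gs11,bnr20,kr20} allow free choice of the reported set, but they do not promise to certify the list produced by a given procedure.

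We ask the following question. Suppose we know only that each of $L$ procedures controls the FDR at level $\alpha$ under independence, and that we can rerun it. At what level can we report as many discoveries as the best of them, whenever that number is at least $k$? We answer it in three scenarios.

In the first scenario, the procedures are monotone and treat all p-values above a cutoff $\tau$ alike. This covers BH, weighted BH, Storey's procedure, BC and the knockoff filter with any statistic. We give a randomized method that keeps all discoveries of any data-chosen procedure and has limiting FDR at most
\begin{equation}\label{eq:star}
\alpha^*=\frac{\alpha}{(1-\alpha)(1-\tau)}
\end{equation}
whenever $\log L=o(k)$. Thus the price does not grow with $L$. For $\alpha=\tau=0.05$, it raises the level to about $0.0554$. We also prove that no method can replace \eqref{eq:star} by a smaller number below one.

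In the second scenario, the procedures are merely monotone. We show that the optimal level for long lists has order $\min(1,\alpha\log L)$, and we locate its leading constant between $\ee$ and $\ee^2/2$. In the third scenario, monotonicity is dropped. The optimal level is then exactly $\min(1,L\alpha)$, however long the lists are.

Our method replaces the large p-values by fresh uniform variables, which we call decoys. Given the data, the decoys are exact nulls. The FDR guarantee of the chosen procedure therefore limits how many of them it rejects, regardless of how it was chosen. Moreover, the procedure cannot tell decoys from real nulls, and the resulting comparison holds with exponentially high probability. Artificial nulls are a familiar device for estimating error rates \citep{eg07,wbs07}, and bounding selection bias by an entropy is also standard \citep{bf07,rz16}. What is new here is their use to upgrade the guarantee of an unknown procedure from a bound in expectation to one that survives exponentially many choices. Our lower bounds come from collective coin flipping, with the non-null hypotheses in the role of a coalition. The main one adapts the random Boolean functions of \citet{bkk24}.

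Section~\ref{sec:pre} fixes the setting. Sections~\ref{sec:trunc}--\ref{sec:gen} treat the three scenarios, and Section~\ref{sec:dis} lists what remains open. All proofs are in the Appendices.

\section{Preliminaries}\label{sec:pre}
\subsection{Multiple Testing Procedures}
There are $n$ hypotheses, and $\cH_0\subseteq[n]$ is the set of true nulls. For $S,A\subseteq[n]$, let $\fdp_S(A)=|A\cap S|/(1\vee|A|)$, and write $\fdp=\fdp_{\cH_0}$ for the false discovery proportion. The FDR is its expectation. Throughout, $\alpha,\tau\in(0,1)$ and $\kappa=1-\tau$.

A \emph{procedure} is a Borel map $R$ from $[0,1]^n$ to subsets of $[n]$. It is called
\begin{itemize}
\item \emph{$\alpha$-valid} if $\E\,\fdp_S(R(U_S,y))\le\alpha$ for all $S\subseteq[n]$ and $y\in[0,1]^{[n]\setminus S}$, where $U_S$ has independent uniform coordinates;
\item \emph{monotone} if $p'\le p$ coordinatewise implies $R(p')\supseteq R(p)$;
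\item \emph{$\tau$-truncated} if $R(p)\subseteq\{i:p_i\le\tau\}$ and $R(p)$ is unchanged when all p-values above $\tau$ are replaced by $1$.
\end{itemize}
Validity is the usual FDR control under independence, with no restriction on the non-null p-values.

The $l$th of our $L$ procedures has its own p-values $p^l$ and may use side information $W_l$. We write $R_l(\cdot)$ for $R_l(\cdot\,;W_l)$, and require the properties above for every value of $W_l$.

\begin{assumption}\label{as}
For each $l$, conditionally on $W_l$ and $(p^l_i)_{i\notin\cH_0}$, the variables $(p^l_i)_{i\in\cH_0}$ are independent and uniform on $[0,1]$.
\end{assumption}
Nothing is assumed about the joint law of the inputs of different procedures.

The following procedures are valid, monotone and truncated.
\begin{itemize}
\item \emph{Weighted BH} is the step-up procedure with critical values $\min(\tau,\alpha w_ir/n)$, $r\in[n]$, for fixed weights with $\sum_iw_i\le n$. Ordinary BH has $w_i=1$ and $\tau=\alpha$.
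\item \emph{Storey's procedure} has critical values $\min\{\tau,\alpha\kappa r/(1+Y)\}$, where $Y=\#\{i:p_i>\tau\}$.
\item The \emph{knockoff+ filter} has $\tau=1/2$. The side information is the vector of absolute statistics. A positive sign is coded as a uniform variable on $[0,1/2]$ and a negative sign as one on $(1/2,1]$. A zero statistic receives a fair sign and is never rejected. \emph{BC} is the case of the statistics $1/2-p_i$.
\end{itemize}

\subsection{E-Values and the Cost of Averaging}
If $R_l$ is $\alpha$-valid, then $e^l_i=n\ind\{i\in R_l\}/\{\alpha(1\vee|R_l|)\}$ satisfies $\sum_{i\in\cH_0}\E e_i^l\le n$. So does the average over $l$, and e-BH applied to that average controls the FDR. When only one list is nonempty, however, e-BH recovers it only at a level of at least $L\alpha$. Simply reporting the longest list has the same guarantee $L\alpha$.

\subsection{The Optimal Level}
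Let $R_1,\dots,R_L$ act on a common vector $p$. A \emph{$k$-aggregator} is a possibly randomized procedure $A$ such that
\[
|A(p)|\ge\max_l|R_l(p)|\qquad\text{for every $p$ with }\max_l|R_l(p)|\ge k .
\]
For a class $\mathcal C$ of procedures, define
\[
\Psi(\mathcal C;L,k)=\sup_{n;\ R_1,\dots,R_L\in\mathcal C}\ \inf_{A}\ \sup_{S,y}\ \E\,\fdp_S(A(U_S,y)),
\]
where the infimum is over $k$-aggregators. The aggregator may be tailored to the procedures and may have unlimited computing power. Our lower bounds apply to all such aggregators. Our upper bounds give more than the definition requires, since the output contains the chosen list and the choice is arbitrary.

\section{Aggregating Truncated Monotone Procedures}\label{sec:trunc}
\subsection{Refilling the Large P-Values}
Given $p$, let $I=\{i:p_i>\tau\}$. Draw independent uniform variables $U_1,\dots,U_n$, independent of the data, and define the \emph{refill} $Z$ of $p$ by
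\begin{equation}\label{eq:refill}
Z_i=\begin{cases}U_i,& i\in I\text{ and }U_i\le\tau,\\ p_i,&\text{otherwise.}\end{cases}
\end{equation}
Note that $Z\le p$. Algorithm~\ref{alg} reruns a procedure on $Z$ and discards the decoys.

\begin{algorithm}
\caption{Refill and rerun}\label{alg}
\begin{algorithmic}[1]
\Require A procedure $R$, p-values $p$, level $\alpha$, cutoff $\tau$, and $\eps\in(0,1)$
\Repeat
\State Draw a new refill $Z$ by \eqref{eq:refill} and compute $R(Z)$.
\Until{$|R(Z)\cap I|\le(1+\eps)\frac{\alpha}{1-\alpha}\,|R(Z)\setminus I|$}
\Ensure $O=R(Z)\setminus I$.
\end{algorithmic}
\end{algorithm}

Let $O_l$ be the output for $(R_l,p^l)$. In practice, it need only be computed for the chosen $l$. Put
\[
\rho=\frac{1+\eps}{1-\eps},\qquad M=\frac{1+\eps}{\eps(1-\alpha)} .
\]

\begin{theorem}\label{thm:main}
Let $R_1,\dots,R_L$ be $\alpha$-valid, monotone and $\tau$-truncated, and let Assumption~\ref{as} hold.
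\begin{enumerate}
\item[(a)] On every data set, $O_l\supseteq R_l(p^l)$, and Algorithm~\ref{alg} uses at most $M$ draws in expectation.
\item[(b)] For $\delta\in(0,1)$, with probability at least $1-\delta$, simultaneously for all $l$,
\[
|O_l\cap\cH_0|\le\rho\,\alpha^*|O_l|+\frac{\log(ML/\delta)}{\kappa\eps(1-\eps)} .
\]
\item[(c)] For every $k\ge1$,
\begin{equation}\label{eq:main}
\E\Bigl[\max_l\ \fdp(O_l)\,\ind\{|O_l|\ge k\}\Bigr]\le\rho\,\alpha^*+\frac{\log(1+ML)}{\kappa\eps(1-\eps)\,k}.
\end{equation}
\item[(d)] Drop Assumption~\ref{as}. Let $\mathbb Q$ be the joint law of the side information and the truncated p-values. Let $\Pb$ be the corresponding law in any model that has the same $\cH_0$ and satisfies Assumption~\ref{as}. Then \eqref{eq:main} holds under $\mathbb Q$ after $\mathrm{KL}(\mathbb Q\|\Pb)$ is added to $\log(1+ML)$.
\end{enumerate}
\end{theorem}

The analyst may therefore choose $\hat l$ in any way and report $O_{\hat l}$ if it has at least $k$ elements. The FDR is at most the right side of \eqref{eq:main}. This bound involves no unknown quantity, so $\alpha$ can be set to meet a prescribed final level. Reporting a fixed $\alpha'$-valid procedure when the list is shorter adds at most $\alpha'$.

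Part (b) is informative already for $L=1$. An FDR guarantee by itself gives only Markov's inequality, whereas the enlarged list has an exponential tail bound. If the procedures act on disjoint groups, part (c) also covers the union of the long lists, since its FDP is a weighted average of theirs. Part (d) shows that dependence costs nothing in the limit if its relative entropy is $o(k)$. Only the truncated p-values enter that entropy.

\subsection{Optimality}
Let $\mathcal T_{\alpha,\tau}$ be the class of $\alpha$-valid, monotone, $\tau$-truncated procedures. The two factors in \eqref{eq:star} could be suspected to be artifacts of the algorithm. The next theorem shows that both are necessary.

\begin{theorem}\label{thm:sharp}
Fix $\alpha,\tau\in(0,1)$, and let $\log L_k=o(k)$. Then
\[
\limsup_{k\to\infty}\Psi(\mathcal T_{\alpha,\tau};L_k,k)\le\min(1,\alpha^*).
\]
If also $\log L_k=k^{1-o(1)}$, for example $L_k=\lceil \ee^{k/\log k}\rceil$, then
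\[
\lim_{k\to\infty}\Psi(\mathcal T_{\alpha,\tau};L_k,k)=\min\Bigl\{1,\frac{\alpha}{(1-\alpha)(1-\tau)}\Bigr\}.
\]
\end{theorem}

\subsection{Partial Refilling}
The level $\alpha^*$ is a worst case over all procedures. One more piece of information about a procedure can lower it. In a \emph{refill at rate} $s\in(0,1]$, each replacement in \eqref{eq:refill} is carried out only with probability $s$, independently. Say that $R$ has \emph{decoy level} $\beta$ at rate $s$ if $\E\,\fdp_I(R(Z))\le\beta$ for every fixed $p$.

\begin{proposition}\label{prop:partial}
Suppose that the procedures in Theorem~\ref{thm:main} have decoy level $\beta\in(0,1)$ at rate $s$. Run Algorithm~\ref{alg} at rate $s$ with $\beta$ in place of $\alpha$. Then Theorem~\ref{thm:main} holds with $(\alpha,\kappa)$ replaced by $(\beta,s\kappa)$, so that $\alpha^*$ becomes $\beta/\{(1-\beta)s\kappa\}$. One may take $\beta=s\alpha$ for weighted BH, and $\beta=\alpha s\kappa/(1-s\tau)$ for Storey's procedure, BC and knockoff+.
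\end{proposition}

For the last three procedures, the new value of $\alpha^*$ is at most $\alpha/(1-s)$. Letting $s$ and $\eps$ tend to zero slowly gives FDR at most $\alpha+o(1)$ when $\log L=o(k)$. For weighted BH the limit is $\alpha/\kappa$. The proofs treat each $l$ separately, so different types can be mixed, each with its own $\tau$, $s$ and $\beta$. The bound then uses the least favorable constants.

\subsection{Illustrative Example}
Take $\alpha=\tau=0.05$ and one million valid, monotone, truncated procedures. These could be BH with one million different test statistics. Let $k=5000$ and $\eps=0.13$. Algorithm~\ref{alg} needs fewer than ten reruns on average, and \eqref{eq:main} bounds the FDR by $0.072+0.030<0.11$. The bound $L\alpha$ from averaging is already vacuous at $L=20$.

\section{Aggregating General Monotone Procedures}\label{sec:mono}
A procedure that is not truncated may examine the very largest p-values. The decoys are then no longer exact nulls given the data. Nevertheless, a single refill with a cutoff near one suffices.

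\begin{theorem}\label{thm:mono}
Let $R_1,\dots,R_L$ be $\alpha$-valid and monotone, with $L\ge2$, and let Assumption~\ref{as} hold. Put $m=\lceil\log L\rceil$ and $\tau=m/(m+2)$. Choose $\hat l$ as any function of the data, and then draw one refill $Z$ of $p^{\hat l}$. Report $A=R_{\hat l}(Z)$ if $|R_{\hat l}(p^{\hat l})|\ge k$, and $A=\emptyset$ otherwise. In the first case $A\supseteq R_{\hat l}(p^{\hat l})$. For every $\eps\in(0,1)$,
\begin{equation}\label{eq:mono}
\E\,\fdp(A)\le\frac{m+4}{2(1-\eps)}\Bigl\{\ee^2\rho\,\alpha+2\ee^{1-\eps^2\alpha k/m}\Bigr\}+\frac{(m+1)(m+2)}{2\eps(1-\eps)k}.
\end{equation}
In particular, the FDR is at most $26(m+4)\alpha$ when $k\ge4m\log(\ee/\alpha)/\alpha$.
\end{theorem}

The logarithm cannot be removed. Let $\mathcal M_\alpha$ be the class of $\alpha$-valid monotone procedures.

\begin{theorem}\label{thm:log}
For all $\alpha\in(0,1)$ and $L\ge2$,
\begin{align*}
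\liminf_{k\to\infty}\Psi(\mathcal M_\alpha;L,k)&\ge(1-1/L)\min\{1,\ \ee\,\alpha(\log L-\log\log L)\},\\
\limsup_{k\to\infty}\Psi(\mathcal M_\alpha;L,k)&\le\tfrac12\ee^2\alpha(\lceil\log L\rceil+4).
\end{align*}
\end{theorem}

\section{Limits of Aggregation}\label{sec:gen}
Finally, we show that both monotonicity and a minimum list length are needed. Let $\mathcal V_{\alpha,\tau}$ be the class of $\alpha$-valid $\tau$-truncated procedures.

\begin{proposition}\label{prop:nec}
\textup{(a)} For all $L$ and $k$, $\Psi(\mathcal V_{\alpha,\tau};L,k)=\min(1,L\alpha)$. The same holds for the class of all $\alpha$-valid procedures.

\textup{(b)} Let $0<t\le\tau$ and $r=\lfloor\alpha k/t\rfloor$. If $L\ge t^{-r}$, then $\Psi(\mathcal T_{\alpha,\tau};L,k)\ge(1-1/\ee)\,r/(k+r)$.
\end{proposition}

By (a), the factor $L$ paid by e-value averaging is optimal if nothing but validity is known. By (b), taking $\log L\approx\alpha k\log(1/t)/t$ inflates the level by a factor of order $1/t$ when $\alpha\le t$ and $\alpha k$ is large. Conversely, \eqref{eq:main} gives a bounded factor when $\log L=O(\alpha k)$. So $\alpha k$, the number of false discoveries one is prepared to make, is the scale of $\log L$ that can be afforded.

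\section{Discussions}\label{sec:dis}
For long lists, the cost of choosing among $L$ FDR procedures is a factor $L$ in general, a factor of order $\log L$ under monotonicity, and at most the sharp constant $1/\{(1-\alpha)(1-\tau)\}$ under monotonicity and truncation. In the last two cases the gain comes from rerunning the chosen procedure and letting its list grow.

Several questions remain. The constants in Theorem~\ref{thm:log} do not match. The lower bound in Theorem~\ref{thm:sharp} uses very many procedures, and we do not know whether a fixed number of truncated monotone procedures can always be combined at level $\alpha+o(1)$. Our methods are randomized, and they use exactly uniform null p-values, so discrete tests must first be randomized. We have not studied their numerical performance.

\appendix
\begin{center}\textbf{\LARGE Appendices}\end{center}

\section{Proofs of Main Results}
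We use two lemmas, which are proved in Appendix~\ref{app:sup}. The first compares real false discoveries with decoys.

\begin{lemma}\label{lem:decoy}
Let $(p,W)$ satisfy Assumption~\ref{as}, let $Z$ be one refill of $p$ at rate $s$, and let $R=R(Z;W)$ for any procedure. Put
\[
V=|(R\cap\cH_0)\setminus I|,\qquad D_0=\#\{i\in R\cap\cH_0\cap I:Z_i\le\tau\}.
\]
Then $\E\exp[\eps\{s\kappa(1-\eps)V-D_0\}]\le1$ for all $\eps\in(0,1)$.
\end{lemma}

The second is a monotone, biased version of the construction of \citet{bkk24}. Let $\mathcal E$ be a finite list of tuples with entries in $[N]$. Call $Q\subseteq[N]$ \emph{$\mathcal E$-free} if no tuple of $\mathcal E$ has all its entries in $Q$. For $J\subseteq[N]$, let $Y_J(\mathcal E)$ be the probability that a $\kappa$-random subset of $J$ is $\mathcal E$-free. Such a subset retains each element independently with probability $\kappa$.

\begin{lemma}\label{lem:hyper}
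Let $0<\kappa<x<1$ and $\alpha\in(0,1)$. There are $c,\eta>0$ such that, for all large $N$ and $L=\lfloor\exp(N^{1-c})\rfloor$, there exist lists $\mathcal E_1,\dots,\mathcal E_L$ with the following properties.
\begin{enumerate}
\item[(i)] $Y_J(\mathcal E_l)\le\alpha$ for all $l$ and all $J$ with $|J|\ge xN$.
\item[(ii)] Every $Q$ with $|Q|\le(\kappa+\eta)N$ is $\mathcal E_l$-free for some $l$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
(a) Fix $l$ and condition on the data. Since $R_l$ is truncated, $R_l(Z)=R_l(U_I,p^l_{[n]\setminus I})$. Validity, applied with $S=I$, gives
\begin{equation}\label{eq:decoylevel}
\E[\fdp_I(R_l(Z))\mid\text{data}]\le\alpha .
\end{equation}
The stopping condition is equivalent to $\fdp_I(R_l(Z))\le\gamma$, where $\gamma=(1+\eps)\alpha/(1+\eps\alpha)$. By Markov's inequality, each draw is accepted with conditional probability at least $1-\alpha/\gamma=1/M$. This bounds the expected number of draws. Monotonicity gives $R_l(Z)\supseteq R_l(p^l)$, and truncation gives $R_l(p^l)\cap I=\emptyset$. Hence $O_l\supseteq R_l(p^l)$.

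(b) For the accepted draw, let $V_l=|O_l\cap\cH_0|$, $D_l=|R_l(Z)\cap I|$ and
\[
G_l=\eps\{\kappa(1-\eps)V_l-D_l\}.
\]
Given the data, the accepted draw has the law of a single draw conditioned on an event of probability at least $1/M$. Its density with respect to that law is therefore at most $M$. Since $D_l\ge D_0$, Lemma~\ref{lem:decoy} with $s=1$ yields
\begin{equation}\label{eq:mgf}
\E\exp(G_l)\le M .
\end{equation}
The stopping condition gives $D_l\le(1+\eps)\kappa\alpha^*|O_l|$. Thus, on every data set,
\begin{equation}\label{eq:path}
V_l\le\rho\,\alpha^*|O_l|+\frac{G_l}{\kappa\eps(1-\eps)} .
\end{equation}
By \eqref{eq:mgf} and a union bound, $\max_lG_l\le\log(ML/\delta)$ with probability at least $1-\delta$. This proves (b).

(c) Let $G=\max(0,G_1,\dots,G_L)$. By \eqref{eq:path}, the maximum in \eqref{eq:main} is at most $\rho\alpha^*+G/\{\kappa\eps(1-\eps)k\}$. By Jensen's inequality and \eqref{eq:mgf}, $\E G\le\log\E\exp(G)\le\log(1+ML)$.

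(d) Part (a) and \eqref{eq:path} do not use Assumption~\ref{as}. The variable $G$ is a function of the truncated p-values, the side information and the auxiliary uniforms. The uniforms are independent of the data in both models, so including them does not change the relative entropy. The Donsker--Varadhan inequality gives
\[
\E_{\mathbb Q}G\le\mathrm{KL}(\mathbb Q\|\Pb)+\log\E_{\Pb}\exp(G)\le\mathrm{KL}(\mathbb Q\|\Pb)+\log(1+ML).
\]
The claim follows as in (c).\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
For the upper bound, apply Algorithm~\ref{alg} to the procedure with the longest list. By Theorem~\ref{thm:main}(a), this defines a $k$-aggregator. In \eqref{eq:main}, let $k\to\infty$ and then $\eps\to0$.

For the lower bound, fix $0<a<\min(1,\alpha^*)$, and define $b>0$ by $\tau/(\tau+b)=a$. Then
\[
\frac{\tau\kappa}{\tau\kappa+\tau+b}=\frac{\kappa a}{1+\kappa a}<\alpha,
\]
because $a<\alpha^*$. So we can choose $\delta\in(0,\tau)$ with
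\begin{equation}\label{eq:delta}
\frac{\tau(\kappa+\delta)}{\tau(\kappa+\delta)+\tau-\delta+b}\le\alpha .
\end{equation}
Let $N=\lfloor k/b\rfloor$. The hypotheses consist of the block $[N]$ and a disjoint block $B$ of size $k$. Take $\mathcal E_1,\dots,\mathcal E_L$ from Lemma~\ref{lem:hyper} with $x=\kappa+\delta$. Say that procedure $l$ \emph{fires} if
\[
p_i\le\min(\alpha,\tau)\text{ for all }i\in B,\qquad\text{and}\qquad\{i\in[N]:p_i>\tau\}\text{ is $\mathcal E_l$-free}.
\]
Let $R_l(p)=\{i:p_i\le\tau\}$ if it fires, and $R_l(p)=\emptyset$ otherwise. This procedure is monotone and $\tau$-truncated.

\emph{Validity.} Fix a null set $S$ and non-null values $y$, and let $T=\{i\in[N]\setminus S:y_i\le\tau\}$. There are three cases.
\begin{itemize}
\item If $S$ meets $B$, the procedure fires with probability at most $\alpha$.
\item Suppose $|T|<(\tau-\delta)N$. Then $J=[N]\setminus T$ has more than $xN$ elements. Each element of $J$ is either null or has a fixed p-value above $\tau$. Hence $\{i\in[N]:p_i>\tau\}$ can be coupled to contain a $\kappa$-random subset of $J$. Subsets of free sets are free, so the procedure fires with probability at most $Y_J(\mathcal E_l)\le\alpha$.
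\item Otherwise, $S\subseteq[N]$ and $|T|\ge(\tau-\delta)N$, so $|S|\le(\kappa+\delta)N$. Let $V=\#\{i\in S:p_i\le\tau\}$, so that $\E V\le\tau(\kappa+\delta)N$. A nonempty rejection set contains $T\cup B$. The FDP is therefore at most $V/\{V+(\tau-\delta+b)N\}$. This is concave and increasing in $V$, so its mean is at most $\alpha$ by \eqref{eq:delta}.
\end{itemize}
Thus $R_l\in\mathcal T_{\alpha,\tau}$.

\emph{The hard configuration.} Let $S=[N]$, and let $y_i=0$ on $B$. Then $V/N\to\tau$ in probability. By Lemma~\ref{lem:hyper}(ii), some procedure fires with probability tending to one, and its list has $k+V$ elements. On that event a $k$-aggregator rejects at least $k+V$ hypotheses. Only $k$ hypotheses are non-null, so its FDP is at least $V/(k+V)$, which tends to $a$ in probability.

Finally, $\log L\le N^{1-c}\le\log L_k$ for large $k$, and $\Psi$ is nondecreasing in the number of procedures. Hence $\liminf_k\Psi(\mathcal T_{\alpha,\tau};L_k,k)\ge a$. Let $a\uparrow\min(1,\alpha^*)$.\qed

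\subsection{Proof of Theorem~\ref{thm:mono}}
Containment follows from $Z\le p$. Here $\kappa=2/(m+2)$. For the analysis, draw a refill $Z^l$ for every $l$, and define
\[
X_l=\frac{|R_l(Z^l)\cap I_l\cap\cH_0|}{k\vee|R_l(Z^l)|},\qquad\varphi_l=\E[X_l\mid\text{data}],
\]
where $I_l=\{i:p^l_i>\tau\}$. The main step is the moment bound
\begin{equation}\label{eq:moment}
\E\varphi_l^m\le(\ee\rho\alpha)^m+m\,\ee^{-\eps^2\alpha k}.
\end{equation}

\emph{Step 1: replicas.} Fix $l$ and drop it from the notation. Take $m$ independent arrays $U^1,\dots,U^m$ of uniforms. They give refills $Z^{(j)}$ of the same $p$, lists $R^{(j)}$ and variables $X^{(j)}$. These are independent and identically distributed given the data, so $\E\varphi^m=\E\prod_{j=1}^mX^{(j)}$.

Refill $j$ reveals the value of a large p-value $p_i$ only if $U^j_i>\tau$. Put
\[
K_j=\{i:U^r_i>\tau\text{ for some }r<j\},\qquad S_j=(I\cap\cH_0)\setminus K_j,\qquad a_j=\frac{|R^{(j)}\cap S_j|}{k\vee|R^{(j)}|}.
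\]
Let $\mathcal F_j$ be generated by $W$, $I$, $U^1,\dots,U^{j-1}$ and $(p_i)_{i\notin S_j}$. These $\sigma$-fields increase with $j$, and $a_j$ is $\mathcal F_{j+1}$-measurable.

Given $\mathcal F_j$, the p-values indexed by $S_j$ are independent and uniform on $(\tau,1]$. By \eqref{eq:refill}, the coordinates of $Z^{(j)}$ in $S_j$ are then independent and uniform on $[0,1]$, and they are independent of the remaining coordinates. Validity with null set $S_j$ gives $\E[a_j\mid\mathcal F_j]\le\alpha$. Successive conditioning yields
\begin{equation}\label{eq:prod}
\E\prod_{j=1}^m(a_j+\eps\alpha)\le\{(1+\eps)\alpha\}^m .
\end{equation}

\emph{Step 2: comparing $X^{(j)}$ with $a_j$.} The set $K_j$ is independent of $(p,W,U^j)$. Each index avoids it independently with probability $\theta_j=\tau^{j-1}$. Let $N_j=|R^{(j)}\cap I\cap\cH_0|$ and $N_j'=|R^{(j)}\cap S_j|$. Given $(p,W,U^j)$, the variable $N'_j$ is binomial with parameters $(N_j,\theta_j)$. Since $1-\ee^{-\eps}\ge\eps(1-\eps)$,
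\[
\E\exp[\eps\{\theta_j(1-\eps)N_j-N_j'\}]\le1 .
\]
Outside an event of probability at most $m\ee^{-\eps^2\alpha k}$, we thus have $\theta_j(1-\eps)N_j\le N'_j+\eps\alpha k$ for all $j$. This implies $X^{(j)}\le(a_j+\eps\alpha)/\{\theta_j(1-\eps)\}$. On the exceptional event we use $X^{(j)}\le1$. With \eqref{eq:prod}, we obtain
\[
\E\varphi^m\le(\rho\alpha)^m\tau^{-m(m-1)/2}+m\ee^{-\eps^2\alpha k}.
\]
Now $\tau^{-(m-1)/2}\le(1+2/m)^{m/2}\le\ee$, which proves \eqref{eq:moment}.

\emph{Step 3: selection.} The index $\hat l$ is a function of the data. Using $L^{1/m}\le\ee$ and $m^{1/m}\le2$, we get
\[
\E X_{\hat l}=\E\varphi_{\hat l}\le\Bigl(\sum_l\E\varphi_l^m\Bigr)^{1/m}\le\ee^2\rho\alpha+2\ee^{1-\eps^2\alpha k/m}.
\]
Let $G_l$ be the exponent in Lemma~\ref{lem:decoy} for procedure $l$, with $s=1$, and let $G=\max(0,G_1,\dots,G_L)$. Then $\E G\le\log(1+L)\le m+1$.

A nonempty $A$ has at least $k$ elements. Its false discoveries inside $I_{\hat l}$ number $X_{\hat l}|A|$, and this is at least $D_0$. Those outside $I_{\hat l}$ number $V\le(D_0+G/\eps)/\{\kappa(1-\eps)\}$. Therefore
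\[
\fdp(A)\le\frac{1+1/\kappa}{1-\eps}X_{\hat l}+\frac{G}{\kappa\eps(1-\eps)k}.
\]
Taking expectations gives \eqref{eq:mono}. For the last claim, take $\eps=1/2$. The bound is then at most $(m+4)(3\ee^2+2)\alpha+(m+2)\alpha\le26(m+4)\alpha$.\qed

\subsection{Proof of Theorem~\ref{thm:log}}
For the upper bound, let $k\to\infty$ and then $\eps\to0$ in \eqref{eq:mono}.

The lower bound uses the conjunction of many likely events, a known example in coin flipping; see \citet{f19}. Let $c=\log L-\log\log L\ge1$, $x=\min(1,\ee\alpha c)$ and $N=\lfloor xk\rfloor$, with $k$ so large that $N>c$. Take disjoint blocks $C_1,\dots,C_L$ of size $N$ and a further block $B$ of size $k-N$. Procedure $l$ rejects $B\cup C_l$ if $p_i\le\alpha$ on $B$ and $p_i\le1-c/N$ on $C_l$. Otherwise it rejects nothing. It is monotone.

If $B$ contains a null, its FDR is at most $\alpha$. If not, and $C_l$ contains $r$ nulls, its FDR is at most
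\[
\frac rk\,\ee^{-cr/N}\le\frac{N}{\ee ck}\le\alpha .
\]
So it is $\alpha$-valid. Now let $p_i=0$ on $B$, and let all other hypotheses be null. The procedures reject independently, each with probability tending to $\ee^{-c}=(\log L)/L$. At least one rejects with limiting probability $1-\{1-(\log L)/L\}^L\ge1-1/L$. On that event, any $k$-aggregator has FDP at least $N/k$, which tends to $x$.\qed

\section{Supplementary Proofs}\label{app:sup}
\subsection{Proof of Lemma~\ref{lem:decoy}}
Put $q=s\kappa\le1$. Condition on $W$, the non-null p-values and all of $Z$. This fixes $R$. Before conditioning on their $Z$-values, the null pairs $(p_i,Z_i)$ are independent and identically distributed, so they remain independent afterwards.

For a null $i$, a value $Z_i=z\le\tau$ arises with density $1$ from $p_i=z$, and with density $q$ from a decoy. So $i\notin I$ with conditional probability $1/(1+q)$. Indices with $Z_i>\tau$ contribute to neither $V$ nor $D_0$. The conditional expectation in the lemma is therefore a product of factors equal to
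\[
\frac{\ee^{q\eps(1-\eps)}+q\ee^{-\eps}}{1+q}.
\]
Let $u=1-\ee^{-\eps}$, so that $\eps-\eps^2/2\le u\le\eps$. By concavity of the logarithm,
\[
\log(1+qu)\ge q\log(1+u)\ge q(u-u^2/2)\ge q\eps(1-\eps).
\]
Hence each factor is at most one.\qed

\subsection{Proof of Lemma~\ref{lem:hyper}}
Put $u_0=\kappa+\eta$, $u_1=x\kappa-\eta$ and $u_2=x\kappa^2+\eta$. Since $\kappa<x<1$, we can choose $\eta>0$ so small that
\[
0<u_2<u_1<u_0<1\qquad\text{and}\qquad u_0u_2<u_1^2 .
\]
Then $g=\log(u_0/u_1)/\log(u_1/u_2)$ lies in $(0,1)$. Fix $c$ with $0<2c<1-g$, and set
\[
w=\Bigl\lceil\frac{\log N}{\log(u_1/u_2)}\Bigr\rceil,\qquad h=\lceil u_1^{-w}\log N\rceil .
\]
For large $N$, we have
\begin{equation}\label{eq:par}
Nu_2^w\le u_1^w,\qquad hu_1^w\ge\log N,\qquad 2hu_0^w=O(N^g\log N)\le N^{1-2c}.
\end{equation}
Let each $\mathcal E_l$ consist of $h$ independent uniform tuples from $[N]^w$, independently over $l$. We show that (i) and (ii) both hold with probability tending to one.

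\emph{Property (ii).} A fixed $Q$ with $|Q|\le u_0N$ is $\mathcal E_l$-free with probability at least $(1-u_0^w)^h\ge\exp(-N^{1-2c})$ for large $N$. It is free for no $l$ with probability at most $\exp\{-L\exp(-N^{1-2c})\}\le\ee^{-2N}$. Take a union bound over the at most $2^N$ sets $Q$.

\emph{Property (i).} The function $Y_J$ is nonincreasing in $J$, so it suffices to treat $|J|=\lceil xN\rceil$. Fix such a $J$ and one random list $\mathcal E$. Let $Q_1,\dots,Q_N$ be independent $\kappa$-random subsets of $J$, independent of $\mathcal E$. Call this sequence \emph{regular} if
\[
\bigl||Q_r|-x\kappa N\bigr|\le\eta N/2\quad\text{for all }r,\qquad|Q_r\cap Q_{r'}|\le u_2N\quad\text{for all }r\ne r'.
\]
Let $F$ be the event that the sequence is regular and every $Q_r$ is $\mathcal E$-free. We bound $\Pb(F)$ in two ways.

First, fix a regular sequence. By Bonferroni's inequality and \eqref{eq:par}, a random tuple lies inside some $Q_r$ with probability at least
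\[
Nu_1^w-\tfrac12N^2u_2^w\ge\tfrac12Nu_1^w .
\]
Hence $\Pb(F)\le\exp(-hNu_1^w/2)\le N^{-N/2}$.

Second, fix $\mathcal E$ with $Y_J(\mathcal E)>\alpha$, and draw the sets in order. If the earlier sets satisfy the size condition, the mean intersection of the next set with each of them is at most $(u_2-\eta/2)N$. By Hoeffding's inequality, the next set violates regularity with probability at most $(N+2)\ee^{-c'N}$, for a constant $c'>0$. It is free with probability greater than $\alpha$. So for large $N$ it meets both requirements with probability at least $\alpha/2$, and $\Pb(F\mid\mathcal E)\ge(\alpha/2)^N$.

Together, these bounds give $\Pb\{Y_J(\mathcal E)>\alpha\}\le(2/\alpha)^NN^{-N/2}$. A union bound over at most $2^N$ sets $J$ and $L\le\ee^N$ lists completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:partial}}
The proof of Theorem~\ref{thm:main} uses validity only through \eqref{eq:decoylevel}, and Lemma~\ref{lem:decoy} holds at every rate. This gives the first claim.

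To compute the decoy levels, we recall the leave-one-out bound for step-up procedures. Consider fixed critical values $\min(\tau,c_ir)$. If $i$ is rejected, the number of rejections equals the number $r_i$ obtained by setting its p-value to zero. Suppose this p-value is independent of the others and has density at most $d$. Conditioning on the others gives $\E[\ind\{i\in R\}/(1\vee|R|)]\le c_id$.

For weighted BH, condition on the subset $J$ of $I$ that is selected for refilling, each index with probability $s$. By truncation we may regard the coordinates in $J$ as uniform. The bound gives $\alpha\sum_{i\in J}w_i/n$, whose mean is at most $s\alpha$.

For Storey's procedure, put $q=s\tau$ and condition on the set of coordinates actually replaced. Its size $N$ is binomial with parameters $(|I|,q)$, the replaced values are uniform on $[0,\tau]$, and $Y=|I|-N$. The bound gives $\alpha\kappa N/\{\tau(1+|I|-N)\}$. Since $\E[N/(1+|I|-N)]\le q/(1-q)$, its mean is at most $\alpha s\kappa/(1-s\tau)$.

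For BC and knockoff+, we use Theorem~3 of \citet{bc15} on Selective SeqStep+. Suppose that the signs in a set $S$ are independently positive with probability $q$, and that the other signs and the ordering are fixed. Stop at the last permitted position where
\[
\frac{1+\#\text{negatives}}{1\vee\#\text{positives}}\le\frac{1-q}{q}\,\alpha',
\]
and reject the positives up to there. That theorem gives $\E\,\fdp_S\le\alpha'$; see also \citet{bcs20}. Apply it with $S=I$, $q=s/2$ and $\alpha'=\alpha q/(1-q)$. With $\tau=\kappa=1/2$, this $\alpha'$ equals $\alpha s\kappa/(1-s\tau)$.\qed

\subsection{Proof of Proposition~\ref{prop:nec}}
(a) The longest list has FDR at most $\min(1,L\alpha)$. For the converse, let $f(p)$ be the fractional part of $\sum_{i:p_i\le\tau}p_i/\tau$. Split $[0,\min(1,L\alpha))$ into $L$ intervals of length at most $\alpha$. Procedure $l$ rejects $\{i:p_i\le\tau\}$ if $f(p)$ lies in the $l$th interval, and rejects nothing otherwise.

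Condition on the set $\{i:p_i\le\tau\}$. If it contains no null, the FDP is zero. If it contains a null, $f(p)$ is uniform. So each procedure belongs to $\mathcal V_{\alpha,\tau}$. Under the global null, as $n\to\infty$, some list has at least $k$ elements with probability tending to $\min(1,L\alpha)$. On that event every $k$-aggregator has FDP one.

(b) Take a block $B$ of size $k$ and disjoint blocks $C_1,\dots,C_L$ of size $r$. Procedure $l$ rejects $B\cup\{i\in C_l:p_i\le t\}$ if $p_i\le\min(\alpha,\tau)$ on $B$, and rejects nothing otherwise. It is monotone and truncated. Its FDR is at most $\alpha$ if $B$ contains a null, and at most $rt/k\le\alpha$ if not.

Let $p_i=0$ on $B$, and let all other hypotheses be null. With probability $1-(1-t^r)^L\ge1-1/\ee$, some list has $k+r$ elements. On that event every $k$-aggregator has FDP at least $r/(k+r)$.\qed

\end{document}
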